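\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{enumerate}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newtheorem{thm}{Theorem}[section]
\newtheorem{que}[thm]{Question}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\begin{document}

\title{All minimal systems are slow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a homeomorphism, or more generally a light map, of a $d$-dimensional compact metric space embeds in $\R^{2d+1}$ with vanishing derivative everywhere if and only if all its periodic orbits are attracting. This was known for $d=0$. We also characterize the systems of arbitrary dimension that embed in this way in Hilbert space; every minimal system does. Two problems of Ciesielski and Jasi\'nski on periodic points of pointwise contractions of continua are solved in the negative.
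\end{abstract}
\maketitle

\section{Introduction}
A \emph{dynamical system} $(X,T)$ is a continuous self-map $T$ of a compact metrizable space $X$. Orbits are forward orbits, and a system is \emph{minimal} if each of them is dense. We call $(X,T)$ \emph{slow in} a normed space $E$ if there is an embedding $\pi\colon X\to E$ for which $f=\pi\circ T\circ\pi^{-1}$ has \emph{derivative $0$ everywhere}. This means that for every $a\in\pi(X)$,
$$
|f(b)-f(a)|=o(|b-a|)\qquad\text{as } b\to a,\ b\in\pi(X).
$$
Our subject is the following question.

\begin{que}\label{q1}
Which dynamical systems are slow?
\end{que}

In dimension zero the answer is known. Ciesielski and Jasi\'nski \cite{CJ1} discovered that the $2$-adic odometer is slow in $\R$. Boro\'nski, Kupka and Oprocha proved the same for all odometers \cite{BKO1}, and then for all minimal Cantor systems \cite{BKO2}. Finally, Gangloff and Oprocha \cite{GO} showed that a zero-dimensional system is slow in $\R$ exactly when its periodic orbits are attracting. Here a periodic orbit $O$ is \emph{attracting} if it has an open neighborhood $W$ with $T(\overline W)\subset W$ and $\bigcap_k T^k(\overline W)=O$.

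These constructions cut the space into clopen pieces and place the pieces in disjoint intervals, so they cannot be applied to a continuum. We show that the phenomenon nevertheless occurs in every dimension. Recall that $T$ is \emph{light} if all its fibers have dimension at most $0$. Homeomorphisms, countable-to-one maps and all maps of zero-dimensional spaces are light. Recall also that $T$ is \emph{locally radially shrinking} (\emph{l.r.s.}) for a metric $\rho$ if
\begin{itemize}
\item[(LRS)] each $x\in X$ has an $\eps_x>0$ such that $\rho(Tx,Ty)<\rho(x,y)$ whenever $0<\rho(x,y)<\eps_x$.
\end{itemize}

\begin{thm}\label{thm:main}
Let $(X,T)$ be a dynamical system with $\dim X\le d<\infty$ and $T$ light. The following are equivalent:
\begin{enumerate}
\item all periodic orbits of $T$ are attracting;
\item $T$ is l.r.s.\ for some compatible metric;
\item $(X,T)$ is slow in $\R^{2d+1}$.
\end{enumerate}
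If they hold, then the embeddings $\pi$ for which $\pi\circ T\circ\pi^{-1}$ has derivative $0$ everywhere are dense in $C(X,\R^{2d+1})$.
\end{thm}

Thus the Menger--N\"obeling embedding theorem holds with vanishing derivative, with no loss of dimension. The number $2d+1$ is optimal even for homeomorphisms without periodic points. To see this, take the product of an odometer with the identity of a $d$-dimensional polyhedron that does not embed in $\R^{2d}$ (see \cite[\S1.11]{En}). An extension argument turns Theorem~\ref{thm:main} into a realization theorem.

\begin{thm}\label{thm:real}
Let $(X,T)$ satisfy the hypotheses and conditions of Theorem~\ref{thm:main}. There are an everywhere differentiable map $F\colon\R^{2d+1}\to\R^{2d+1}$ and a compact set $A$ with $F(A)\subset A$, such that $(A,F|_A)$ is conjugate to $(X,T)$, $DF=0$ on $A$, and $F$ is $C^\infty$ off $A$.
\end{thm}

For example, every irrational rotation is realized on a Jordan curve of critical points of a differentiable map of $\R^3$. Rees' minimal torus homeomorphism of positive entropy \cite{Rees} is realized on a topological torus of critical points in $\R^5$. Whitney \cite{Wh} found a function that is not constant on an arc of critical points; here a continuum of critical points is mapped homeomorphically onto itself.

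Question~\ref{q1} can also be answered with no assumption on the dimension or on the fibers. Suppose that all periodic orbits are attracting. Let $\Omega$ be the union of their basins and put $Y=X\setminus\Omega$. Then $Y$ is compact, $T(Y)\subset Y$, and $Y$ contains no periodic points. We say that $(X,T)$ has \emph{vanishing markers} if there are relatively open subsets $U_1\supset U_2\supset\dots$ of $Y$, with empty intersection, each of which meets every orbit in $Y$.

\begin{thm}\label{thm:hilbert}
For an arbitrary dynamical system $(X,T)$ the following are equivalent:
\begin{enumerate}
\item all periodic orbits are attracting and $(X,T)$ has vanishing markers;
\item $T$ is l.r.s.\ for some compatible metric;
\item $(X,T)$ is slow in $\ell^2$.
\end{enumerate}
These conditions hold for every minimal system, and for every finite-dimensional system whose periodic orbits are attracting.
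\end{thm}

The proof gives vanishing markers for all systems with the marker property of \cite{Gut}. There are infinite-dimensional systems that have neither periodic points nor the marker property \cite{TTY}, and we leave the following open.

\begin{que}
Does every system without periodic points have vanishing markers?
\end{que}

The interest in slow systems comes from fixed point theory. By Edelstein's theorem \cite{Ed}, a map of a compact space that satisfies (LRS) with $\eps_x$ independent of $x$ has a periodic point. A map is \emph{pointwise contractive} if each $x$ has a $\lambda_x<1$ with $\rho(Tx,Ty)\le\lambda_x\rho(x,y)$ for all $y$ near $x$. Ciesielski and Jasi\'nski \cite{CJ2} proved that such a map of a compact, rectifiably path connected space has a fixed point. Their classification of local contraction properties \cite{CJ3}, in which l.r.s.\ maps are called pointwise shrinking, leaves two problems open.
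\begin{enumerate}[(a)]
\item Must an l.r.s.\ map of a compact connected, or path connected, space have a periodic point? What if the map is pointwise contractive, possibly with $\lambda_x$ independent of $x$?
\item Must an l.r.s.\ map of a compact, rectifiably path connected space have a periodic point?
\end{enumerate}
The Jordan curve above answers every part of (a) negatively. It cannot be rectifiable, so (b) requires a different construction. The next result, applied to an irrational rotation, gives a negative answer to (b) on a circle that is bi-Lipschitz equivalent to the round one.

\begin{thm}\label{thm:rect}
Let $T$ be a minimal isometry of an infinite compact metric space $(X,\rho_0)$ and let $\eps>0$. Then $T$ is l.r.s.\ for a metric $\rho$ with $\rho_0\le\rho\le(1+\eps)\rho_0$.
\end{thm}

As in \cite{CJ1,BKO1,BKO2,GO}, our proofs let distances decrease along towers and arrange that each point is exceptional for only finitely many towers. Two further ingredients are needed in positive dimension. The first is a family of functions that replaces clopen partitions; it rests on the general position method of Kulesza \cite{Kul} and Lindenstrauss \cite{Lin}. The second is a way of adding rapidly oscillating terms, in the spirit of Nash \cite{Nash} and Assouad \cite{As}, so that the cancellation between them is bounded before their slopes are chosen.

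We close the introduction by showing that lightness cannot be removed from Theorem~\ref{thm:main}.

\begin{prop}
There is a one-dimensional system without periodic points that is slow in $\ell^2$ but not in any $\R^N$.
\end{prop}
\begin{proof}
Let $S$ be an odometer on the Cantor set $C$ and let $\sigma\colon C\to C\times[0,1]$ be a continuous surjection. On $X=C\times[0,1]\times C$ put $T(c,t,e)=(\sigma(c),Se)$. This system has no periodic points, so it is slow in $\ell^2$ by Theorem~\ref{thm:hilbert}. Every fiber of $T$ contains an arc.

Suppose that $T$ is l.r.s.\ for a compatible metric $\rho$. It is enough to show that $(X,\rho)$ has infinite Hausdorff dimension. The sets
\begin{equation}\label{eq:K}
K_n=\{x\in X:\rho(Tx,Ty)\le\rho(x,y)\text{ whenever }\rho(x,y)<1/n\}
\end{equation}
are closed and cover $X$. Hence $X$ is a countable union of compact sets on which $T$ is $1$-Lipschitz. Let $s\geq1$ be an integer with $\mathcal H^{s+1}(X)=0$. Eilenberg's inequality \cite[2.10.25]{Fed} says that, for a Lipschitz map of a compact set $Z$, the upper $\mathcal H^s$-integral of the $\mathcal H^1$-measures of the fibers is at most a constant times $\mathcal H^{s+1}(Z)$. So $\mathcal H^1(T^{-1}y)=0$ for $\mathcal H^s$-almost every $y$. No $y$ has this property, and therefore $\mathcal H^s(X)=0$. If the Hausdorff dimension were finite, descending induction would give $\mathcal H^1(X)=0$, although $X$ contains an arc.
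\end{proof}

\section{Preliminaries}
Throughout, $\rho$ is a compatible metric on $X$ and $\|\cdot\|$ is the supremum norm. We write $gT^k$ for $g\circ T^k$. When a pair $x,y\in X$ is under discussion, $\Delta g$ stands for $g(x)-g(y)$.

\subsection{Attracting orbits}
\begin{lem}\label{lem:basins}
Suppose that all periodic orbits are attracting. Then for each $n$ there are finitely many periodic points of period at most $n$. Moreover, $\Omega$ is a union of open sets $D_1,D_2,\dots$ with $\overline{D_m}\subset\Omega$ and the following property: if a function $\varphi$ is constant near each periodic point, then for every $m$ the function $\varphi T^k$ is constant on $D_m$ for all large $k$.
\end{lem}
\begin{proof}
Let $O$ and $W$ be as in the definition of an attracting orbit. The only periodic points in $W$ are those of $O$. So the compact set of points of period at most $n$ is discrete, and hence finite.

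Choose $0<\eta'<\eta$ so that distinct points of $O$ are more than $2\eta$ apart and $T(B(p,\eta'))\subset B(Tp,\eta)$ for $p\in O$. The sets $T^k(\overline W)$ decrease to $O$. Hence each point of the basin of $O$ has an open neighborhood $D$, with closure in the basin, such that $T^k(D)$ tends to $O$ uniformly. Shrinking $D$, we find $k_0$ and $p\in O$ such that $T^{k_0}(D)\subset B(p,\eta')$ and $T^k(D)$ lies within $\eta'$ of $O$ for all $k\ge k_0$. By induction $T^{k_0+k}(D)\subset B(T^kp,\eta')$ for all $k\geq 0$, so $D$ has the stated property. Countably many such sets cover $\Omega$. If $\Omega$ is empty, take $D_m=\emptyset$.
\end{proof}

\subsection{Vanishing markers}
\begin{lem}\label{lem:nec}
If $T$ is l.r.s.\ for $\rho$, then all periodic orbits are attracting and $(X,T)$ has vanishing markers.
\end{lem}
\begin{proof}
Let $O$ be a periodic orbit, let $0<r<\min_{p\in O}\eps_p$, and put $W=\{x:\dist(x,O)<r\}$. Then $\dist(Tx,O)<\dist(x,O)$ on $\overline W\setminus O$, so $T(\overline W)\subset W$. The compact set $\bigcap_kT^k(\overline W)$ is mapped onto itself. Its point farthest from $O$ must therefore lie in $O$. Thus $O$ is attracting.

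Put $U_n=Y\setminus K_n$, with $K_n$ as in \eqref{eq:K}. These relatively open sets decrease to $\emptyset$. If an orbit in $Y$ misses $U_n$, then $Y\cap K_n$ contains a minimal set, and this set is infinite. Take $x$ in it, and $y=T^qx$ with $0<\rho(x,y)<\min\{1/n,\eps_x\}$. The sequence $\rho(T^kx,T^ky)$ is nonincreasing and drops at the first step. But $T^{k_i}x\to x$ for some $k_i\to\infty$, and then $T^{k_i}y\to y$. This is a contradiction.
\end{proof}

We shall use the following theorem of Gutman \cite[Theorem 6.1]{Gut}.

\begin{lem}\label{lem:gut}
Let $S$ be a homeomorphism without periodic points of a finite-dimensional compact metric space $Z$. For every $N$ there is an open set $V$ such that $V\cap S^iV=\emptyset$ for $0<i<N$ and finitely many iterates of $V$ cover $Z$.
\end{lem}

\begin{lem}\label{lem:markers}
Minimal systems, and finite-dimensional systems whose periodic orbits are attracting, satisfy condition (1) of Theorem~\ref{thm:hilbert}.
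\end{lem}
\begin{proof}
A finite minimal system is one attracting orbit, and then $Y=\emptyset$. An infinite minimal system has no periodic or isolated points, and we can take $U_n=B(z,1/n)\setminus\{z\}$ for any $z\in X$.

Now let $Y\neq\emptyset$ be finite-dimensional. Consider the natural extension
$$
Z=\{(y_0,y_1,\dots)\in Y^{\N}:Ty_{m+1}=y_m\},\qquad S(y_0,y_1,\dots)=(Ty_0,y_0,y_1,\dots),
$$
with coordinate projections $P_m$. The homeomorphism $S$ has no periodic points, and $\dim Z\le\dim Y$ because $Z$ is an inverse limit of copies of $Y$. Given $N$, take $V$ from Lemma~\ref{lem:gut}. By compactness, some compact $F\subset V$ meets every $S$-orbit. The diameters of the fibers of $P_m$ tend to $0$, and $P_mS=TP_m$. So for large $m$ the set $P_mF$ is disjoint from $T^iP_mF$ for $0<i<N$. A small open neighborhood $V'$ of $P_mF$ in $Y$ has the same property. Every $\omega$-limit point in $Y$ belongs to $P_mZ$, so its orbit meets $P_mF$. It follows that every orbit in $Y$ visits $V'$, and that its visits are at least $N$ steps apart.

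Let $U$ be open in $Y$ and meet every orbit in $Y$. By compactness there is $L$ such that any $L$ consecutive points of an orbit include a point of $U$. Take $V'$ as above with $N=2L$. The open sets
$$
U\cap\bigcup_{0\le j<L}T^{-j}V'\qquad\text{and}\qquad U\cap\bigcup_{L\le j<2L}T^{-j}V'
$$
are disjoint. Both meet every orbit in $Y$, as one sees from the $2L$ points of the orbit that end with a late visit to $V'$. Starting from $U=Y$ and always splitting the second set again, we obtain pairwise disjoint relatively open sets $V_1,V_2,\dots$ that meet every orbit in $Y$. Put $U_n=\bigcup_{m\ge n}V_m$.
\end{proof}

\subsection{Coordinates in general position}
We need two classical facts about compact metric spaces \cite[Theorems 1.12.4 and 1.5.13]{En}.
\begin{enumerate}[(D1)]
\item If $T$ is light and $Z\subset X$ is closed, then $\dim T^{-1}Z\le\dim Z$.
\item If $Z\subset X$ is closed and $\dim Z\le e$, where $e\geq0$, then any two disjoint closed subsets of $X$ are separated by a closed set $L$ with $\dim(L\cap Z)\le e-1$.
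\end{enumerate}
By (D2), for $\lambda\in\R$ every $g\in C(X)$ can be approximated by functions $u$ with $\dim(Z\cap u^{-1}(\lambda))\le e-1$. Indeed, assume $\lambda=0$ and let $L$ separate $\{g\le-\eps\}$ from $\{g\ge\eps\}$. Put $u=0$ on $L$ and
$$
u=\pm\bigl(\min\{\eps,\dist(\cdot,L)\}+\max\{|g|-\eps,0\}\bigr)
$$
on the two sides of $L$. Then $u$ is continuous, $u^{-1}(0)=L$ and $\|u-g\|\le2\eps$.

\begin{lem}\label{lem:generic}
Suppose that $\dim X\le d$, that $T$ is light, and that all periodic orbits are attracting. Let $n\ge1$ and let $\Lambda\subset\R$ be finite. Then for a dense set of $(g_1,\dots,g_n)\in C(X)^n$:
\begin{enumerate}[(i)]
\item no $g_i$ takes a value in $\Lambda$ at a periodic point of period at most $n$;
\item for each $x\in X$, at most $d$ pairs $(i,k)$ with $1\le i\le n$ and $0\le k\le n$ satisfy $g_i(T^kx)\in\Lambda$.
\end{enumerate}
\end{lem}
\begin{proof}
Condition (i) is open and dense by Lemma~\ref{lem:basins}. Fix distinct pairs $(i_0,k_0),\dots,(i_d,k_d)$ with $k_0\ge\dots\ge k_d$, and values $\lambda_0,\dots,\lambda_d\in\Lambda$. There are finitely many such choices. We show that generically no $x$ solves the system
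\begin{equation}\label{eq:system}
g_{i_r}(T^{k_r}x)=\lambda_r,\qquad r=0,\dots,d.
\end{equation}
If $T^{k_r}x=T^{k_s}x$ for some $k_r<k_s$, then $T^{k_r}x$ is periodic of period at most $n$, and (i) shows that $x$ is not a solution. The remaining points form a countable union of compact sets $B$ such that $T^{k_r}B\cap T^{k_s}B=\emptyset$ whenever $k_r\ne k_s$. Having no solution in $B$ is an open condition. By Baire's theorem it suffices to prove that it is dense.

Choose $u_0$ close to $g_{i_0}$ so that $Z_0=u_0^{-1}(\lambda_0)$ has dimension at most $d-1$. Using (D1) and (D2), choose successively $u_r$ close to $g_{i_r}$ so that
$$
Z_r=T^{-(k_{r-1}-k_r)}(Z_{r-1})\cap u_r^{-1}(\lambda_r)
$$
has dimension at most $d-1-r$. Then $Z_d=\emptyset$, so no $x$ satisfies $u_r(T^{k_r}x)=\lambda_r$ for all $r$. For a fixed $i$, the sets $T^{k_r}B$ with $i_r=i$ are pairwise disjoint. By Tietze's theorem, a small perturbation of $(g_1,\dots,g_n)$ therefore satisfies $g_{i_r}=u_r$ on $T^{k_r}B$ for every $r$. For this perturbation \eqref{eq:system} has no solution in $B$.
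\end{proof}

A \emph{coordinate sequence} is a sequence of continuous functions $\varphi_i\colon X\to[0,1]$ such that each $\varphi_i$ is constant near each periodic point, and for any disjoint closed sets $A,B$ some $\varphi_i$ equals $0$ on $A$ and $1$ on $B$. Put $\Gamma_n=2^{-n}\Z\cap[0,1]$.

\begin{lem}\label{lem:coord}
If all periodic orbits are attracting, then a coordinate sequence exists. If in addition $\dim X\le d$ and $T$ is light, then it can be chosen so that for all $n\geq1$ and $x\in X$,
\begin{equation}\label{eq:grid}
\#\{(i,k):1\le i\le n,\ 0\le k\le n,\ \varphi_i(T^kx)\notin\Gamma_n\}\le d.
\end{equation}
\end{lem}
\begin{proof}
Fix a countable base. Enumerate as $(A_i,B_i)$ the pairs of disjoint sets that are finite, possibly empty, unions of closures of basic sets. Any two disjoint closed sets are contained in the members of such a pair. Let $\varphi_i^0\colon X\to[0,1]$ be continuous, equal to $0$ on $A_i$ and to $1$ on $B_i$.

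There are countably many periodic points, so some Cantor set in $(0,1)$ avoids the values of $\varphi_i^0$ at all of them. Composing $\varphi_i^0$ with the Cantor function of this set proves the first assertion.

For the second we modify the $\varphi_i^0$ in stages. At stage $n$, let $\Lambda$ be the set of midpoints between consecutive points of $\Gamma_n$. Take $g_1,\dots,g_n$ as in Lemma~\ref{lem:generic} with $\|g_i-\varphi_i^{n-1}\|<2^{-n-2}$. By compactness there is $0<\eta<2^{-n-2}$ such that (i) and (ii) still hold for the closed $\eta$-neighborhood of $\Lambda$. Let $R\colon\R\to[0,1]$ be continuous, nondecreasing, and equal outside this neighborhood to the nearest point of $\Gamma_n$. Put $\varphi_i^n=R\circ g_i$ for $i\le n$, and $\varphi_i^n=\varphi_i^0$ for $i>n$.

Then $\|\varphi_i^n-\varphi_i^{n-1}\|\le2^{1-n}$, and $\varphi_i^n=\varphi_i^{n-1}$ wherever $\varphi_i^{n-1}$ takes a value in $\Gamma_n$. So $\varphi_i=\lim_n\varphi_i^n$ is continuous, and it agrees with $\varphi_i^n$ wherever the latter takes a value in $\Gamma_n$. In particular $\varphi_i$ is $0$ on $A_i$ and $1$ on $B_i$, and (ii) gives \eqref{eq:grid}. By (i), near a periodic point of period at most $n$, where $n\geq i$, the function $\varphi_i$ takes values in $\Gamma_n$. It is therefore constant near that point.
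\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:hilbert}}
We first arrange the dynamics into a list of functions $w_j$, in which the variation of each $w_jT$ is controlled by other members of the list. We then build an embedding that sees each $w_j$ with a prescribed slope $s_j$. The slopes are chosen last.

\subsection{The list of functions}
\begin{lem}\label{lem:list}
Suppose that condition (1) of Theorem~\ref{thm:hilbert} holds, and let $(\varphi_i)$ be a coordinate sequence. There are functions $w_1,w_2,\dots$ and a partition of the positive integers into consecutive finite intervals $I_1,I_2,\dots$ with the following properties.
\begin{enumerate}[(L1)]
\item Each $w_j$ is a minimum of finitely many functions $\varphi_iT^k$, and each $\varphi_i$ occurs among the $w_j$.
\item If $j\in I_1\cup\dots\cup I_{n-1}$, then for all $x,y$ there is $i\in I_n$ with $|\Delta(w_jT)|\le|\Delta w_i|$.
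\item For each $x$ there is $n(x)\geq 2$ such that the following holds. If $n\ge n(x)$ and $y$ satisfies $|\Delta w_i|<1$ for all $i\in I_{n-1}$, then for each $j\in I_n$ either $\Delta(w_jT)=0$, or $\Delta(w_jT)=\Delta w_i$ for some $i\in I_n$ with $i<j$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $D_m$ be as in Lemma~\ref{lem:basins} and let $U_n$ be vanishing markers. The set $\Omega\cup U_n$ is open in $X$ and meets every orbit. By compactness it contains a compact set $A_n$ for which there is $N_n$ such that, for each $x$, one of $x,Tx,\dots,T^{N_n-1}x$ lies in $A_n$. Enlarge $A_n$ so that it contains $\overline{D_1},\dots,\overline{D_n}$. Choose $0<\delta_n<1/n$ so that $A_n$ misses the closed $\delta_n$-neighborhood of $Y\setminus U_n$. Let $\chi_n$ be a member of $(\varphi_i)$ equal to $0$ on $A_n$ and to $1$ on this neighborhood.

Next choose increasing sequences of integers $m_n$ and $k_n$ such that:
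\begin{enumerate}[(a)]
\item $\chi_n\in\{\varphi_1,\dots,\varphi_{m_n}\}$;
\item if $\rho(x,y)\ge\delta_{n+1}$, then $|\Delta\varphi_i|=1$ for some $i\le m_n$;
\item $k_{n+1}\ge k_n+N_n$;
\item $\varphi_iT^{k_n+1}$ is constant on each of $D_1,\dots,D_n$, for all $i\le m_n$.
\end{enumerate}
Condition (b) can be met by compactness, and (d) by Lemma~\ref{lem:basins}.

The block $I_n$ indexes the functions
$$
u_{i,k,l}=\min\{\chi_n,\chi_nT,\dots,\chi_nT^{l-1},\varphi_iT^{k+l}\},
$$
where $1\le i\le m_n$, $0\le k\le k_n$ and $0\le l<N_n$. We list them so that $k+l$ is nonincreasing. Note that $u_{i,k,0}=\varphi_iT^k$, and that for $l=N_n$ the formula gives the zero function.

Property (L1) is clear. If $j$ belongs to a block before $I_n$, then by (a) and (c) the function $w_jT$ is a minimum of functions $\varphi_iT^k$ with $i\le m_n$ and $k\le k_n$. All of these occur in the block $I_n$, and (L2) follows.

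The hypothesis of (L3) implies $\rho(x,y)<\delta_n$, by (b). Suppose first that $x\in Y$. For all large $n$ we have $x\notin U_n$, and hence $\chi_n(x)=\chi_n(y)=1$. Thus $u_{i,k,l}T=u_{i,k,l+1}$ at both $x$ and $y$. The function on the right is zero or occurs earlier in the block.

Suppose now that $x\in\Omega$, say $x\in D_m$ and $Tx\in D_{m'}$. For all large $n$ we have $n\geq m,m'$, and $\rho(x,y)<\delta_n$ implies $y\in D_m$ and $Ty\in D_{m'}\subset A_n$. If $l\ge1$, then $u_{i,k,l}T$ vanishes at $x$ and $y$. If $l=0$, then $u_{i,k,0}T=\varphi_iT^{k+1}$. This function occurs earlier in the block when $k<k_n$, and is constant on $D_m$ when $k=k_n$.
\end{proof}

\subsection{Embeddings with prescribed slopes}
The next lemma involves no dynamics. Its point is that the constants $C_J$ do not depend on the slopes $s_j$.

\begin{lem}\label{lem:embed}
Let $w_1,w_2,\dots\colon X\to[0,1]$ be continuous, and suppose that any two distinct points satisfy $|\Delta w_j|=1$ for some $j$. Let $E=\ell^2$, or let $E=\R^{2d+1}$ and assume:
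\begin{itemize}
\item[(G)] for each $J$ there is a finite set $\Gamma$ such that, for every $x$, the set $\{w_1(x),\dots,w_J(x)\}\setminus\Gamma$ has at most $d$ elements.
\end{itemize}
Let $\eps>0$ and $\pi_0=\sum_{j\le m}w_je_j$, where $e_j\in E$. Then there are constants $1\le C_1\le C_2\le\dots$ with the following property.

For every sequence of numbers $s_j>0$ there are continuous maps $h_j\colon X\to E$ such that $\sum_j\|h_j\|\le\eps$, the map $\pi=\pi_0+\sum_jh_j$ is an embedding, and
\begin{equation}\label{eq:upper}
|\Delta h_j|\le3s_j|\Delta w_j|\qquad\text{for all $j$ and all pairs }x,y.
\end{equation}
Moreover, each sufficiently close pair $x\neq y$ has an index $J\geq1$, tending to infinity as $\rho(x,y)\to0$, such that
\begin{gather}
|\Delta w_j|<1\quad\text{and}\quad s_j|\Delta w_j|\le C_J|\Delta\pi|\qquad\text{for all }j<J,\label{eq:lower}\\
2\sum_{j>J}\|h_j\|\le|\Delta\pi|/J.\label{eq:tail}
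\end{gather}
\end{lem}
\begin{proof}
We construct maps $\pi_t=\pi_{t-1}+g_tv_t$ for $t\ge1$, where the $v_t$ are unit vectors and
$$
g_{3j-2}=a_jw_j,\qquad g_{3j-1}=s_j\dist(w_j,p_j\Z),\qquad g_{3j}=s_j\dist(w_j-q_j/4,\,q_j\Z).
$$
Here $0<a_j\le s_j$ and $0<q_j\le p_j\le1$, and $p_j/q_j$ is an integer. The norms of the three functions can be made as small as we wish by choosing $a_j$, $p_j$ and $q_j$ in turn. We put $h_j=\sum_{t=3j-2}^{3j}g_tv_t$, so that \eqref{eq:upper} holds.

\smallskip\noindent\textbf{Claim.} \emph{There are constants $c_t>0$, $t\geq0$, depending only on $t$, $m$ and $E$, with the following property. However $\pi_t$ has been chosen, there are $\theta_t>0$ and a unit vector $v_{t+1}$ such that}
\begin{equation}\label{eq:transv}
|\Delta\pi_t|<\theta_t\quad\Longrightarrow\quad|\Delta\pi_t+\tau v_{t+1}|\ge c_t|\tau|\ \text{ for all }\tau\in\R.
\end{equation}

If $E=\ell^2$, take $v_{t+1}$ orthogonal to $e_1,\dots,e_m,v_1,\dots,v_t$, and $c_t=1$.

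Let $E=\R^N$ with $N=2d+1$. The map $\pi_t$ is a sum of $t+m$ terms $z(w_j)v$. In each term, $v$ is a vector and $z$ is a piecewise affine function on $[0,1]$ with finitely many pieces, whose slopes agree up to sign. Apply (G) to the functions $w_j$ that occur. For each $x$ there are numbers $\tau_1,\dots,\tau_d$ such that each $w_j(x)$ lies in $\Gamma$ or equals some $\tau_i$. So, for a term with slopes $\pm\sigma$, the number $z(w_j(x))$ has one of the $2d+1$ forms
$$
b,\qquad b\pm\sigma\tau_1,\quad\dots,\quad b\pm\sigma\tau_d,
$$
where $b$ belongs to a finite set independent of $x$. Collecting terms gives
$$
\pi_t(x)=\beta+\tau_1\xi_1+\dots+\tau_d\xi_d.
$$
Here $\beta$ belongs to a finite subset of $E$, and the vectors $\xi_1,\dots,\xi_d$ depend only on which form occurs in each term. Thus $\pi_t(X)$ lies in finitely many affine subspaces of dimension at most $d$, and these have at most $N^{t+m}$ different directions.

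Consequently all differences $\Delta\pi_t$ lie in finitely many affine subspaces of dimension at most $2d$, with at most $N^{2(t+m)}$ directions. Let $\theta_t>0$ be smaller than the distance from $0$ to each of these subspaces that does not contain $0$. Since $2d<N$, all differences of norm less than $\theta_t$ lie in a union of $N^{2(t+m)}$ linear hyperplanes. The proportion of the unit sphere within distance $c$ of a hyperplane is the same for all hyperplanes, and tends to $0$ with $c$. So there is $c_t>0$, depending only on $N$ and $t+m$, such that some unit vector $v_{t+1}$ is at distance at least $c_t$ from all our hyperplanes. This proves the Claim.

\smallskip
Put $H_t=\prod_{0\le r<t}(1+1/c_r)$ and $C_J=2H_{3J}$. Given $(s_j)$, we choose $\theta_0$ and $v_1$, then $g_1$, then $\theta_1$ and $v_2$, then $g_2$, and so on. The $\theta_t$ may be decreased, so we can require
\begin{equation}\label{eq:choices}
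\theta_0\le\eps,\qquad\theta_{3j}\le\frac{a_jq_j}{4H_{3j}},\qquad\|g_t\|\le2^{-t-2}\min_{0\le r<t}\frac{\theta_r}{r+1}.
\end{equation}
The last condition gives
\begin{equation}\label{eq:sum}
2\sum_{r>t}\|g_r\|\le\frac{\theta_t}{2(t+1)}\qquad\text{for all }t\ge0.
\end{equation}
In particular $\pi$ is continuous and $\sum_j\|h_j\|\le\eps$.

Fix $x\ne y$. If $|\Delta\pi_{t-1}|<\theta_{t-1}$, then \eqref{eq:transv} gives $|\Delta g_t|\le|\Delta\pi_t|/c_{t-1}$, and hence $|\Delta\pi_{t-1}|\le(1+1/c_{t-1})|\Delta\pi_t|$. By induction,
\begin{equation}\label{eq:nocancel}
|\Delta\pi_r|<\theta_r\text{ for all }r<t\quad\Longrightarrow\quad|\Delta g_r|\le H_t|\Delta\pi_t|\text{ for all }1\le r\le t.
\end{equation}

Suppose that $|\Delta\pi_r|<\theta_r$ for all $r\le3j$. Apply \eqref{eq:nocancel} to $g_{3j-2}=a_jw_j$, with $t=3j$. By \eqref{eq:choices} we obtain $|\Delta w_j|<q_j/4$. The corners of the two sawtooth functions defining $g_{3j-1}$ and $g_{3j}$ lie in $(q_j/2)\Z$ and in $q_j/4+(q_j/2)\Z$, respectively. So one of the two is affine between $w_j(x)$ and $w_j(y)$. Hence
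\begin{equation}\label{eq:saw}
|\Delta w_j|<1\qquad\text{and}\qquad s_j|\Delta w_j|=\max\{|\Delta g_{3j-1}|,|\Delta g_{3j}|\}.
\end{equation}

Since $|\Delta w_j|=1$ for some $j$, there is a least $t\geq0$ with $|\Delta\pi_t|\ge\theta_t$. By \eqref{eq:sum},
\begin{equation}\label{eq:resolved}
|\Delta\pi|\ge|\Delta\pi_t|/2\ge\theta_t/2.
\end{equation}
Thus $\pi$ is injective, and so it is an embedding. By \eqref{eq:resolved} and uniform continuity, $t\to\infty$ as $\rho(x,y)\to0$. For $t\geq1$ put $J=\lceil t/3\rceil$. If $j<J$, then $3j<t$, so \eqref{eq:saw} applies. Together with \eqref{eq:nocancel} and \eqref{eq:resolved} it gives \eqref{eq:lower}. Finally, \eqref{eq:tail} follows from \eqref{eq:sum} and \eqref{eq:resolved}.
\end{proof}

\subsection{The choice of slopes}
\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:hilbert}]
In both theorems (3) implies (2), with the metric $|\pi(x)-\pi(y)|$, and (2) implies (1) by Lemma~\ref{lem:nec}. The last sentence of Theorem~\ref{thm:hilbert} follows from Lemma~\ref{lem:markers}. That lemma also shows that condition (1) of Theorem~\ref{thm:main} implies condition (1) of Theorem~\ref{thm:hilbert}. It remains to construct the embeddings.

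Take $(\varphi_i)$ from Lemma~\ref{lem:coord}, satisfying \eqref{eq:grid} in the case of Theorem~\ref{thm:main}. Take $(w_j)$ and $(I_n)$ from Lemma~\ref{lem:list}. By (L1), any two distinct points satisfy $|\Delta w_j|=1$ for some $j$.

For Theorem~\ref{thm:hilbert} let $E=\ell^2$ and $\pi_0=0$. For Theorem~\ref{thm:main} let $E=\R^{2d+1}$ and let $\pi_0=\sum_{j\le m}w_je_j$ be arbitrary. In this case (G) follows from (L1) and \eqref{eq:grid}. The maps $\pi_0$ of this form are dense in $C(X,E)$. Indeed, the constant $1$ is one of the $\varphi_i$. Also, a continuous $g\colon X\to[0,1]$ is within $1/k$ of the average of $k$ of the $\varphi_i$, the $r$-th of which is $0$ on $\{g\le(r-1)/k\}$ and $1$ on $\{g\ge r/k\}$.

Let $\eps>0$ and let $C_J$ be the constants of Lemma~\ref{lem:embed}. Put
$$
M_n=\max I_n,\qquad L_n=nM_{n+1}C_{M_{n+1}}.
$$
The sequence $L_n$ is increasing. Choose slopes $s_j\ge1$ so that
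\begin{equation}\label{eq:slopes}
s_i\ge L_ns_j\quad\text{if $i\in I_n$, and $j$ is later in $I_n$ or lies in an earlier block.}
\end{equation}
This is done block by block, going through each block from its last element to its first. Let $\pi$ be the embedding given by Lemma~\ref{lem:embed}. Then $\|\pi-\pi_0\|\le\eps$.

Fix $x\in X$, and let $y\ne x$ tend to $x$. Let $J$ be the index of the pair, and define $n$ by $J\in I_{n+1}$. Both $J$ and $n$ tend to infinity, so we may assume $J\ge m$ and $n\ge n(x)$. We claim that
\begin{equation}\label{eq:key}
s_j|\Delta(w_jT)|\le\frac{|\Delta\pi|}{nJ}\qquad\text{for all }j\le J.
\end{equation}
We may assume $\Delta(w_jT)\neq0$. If $j$ lies in a block before $I_n$, then (L2) gives $i\in I_n$ with $|\Delta(w_jT)|\le|\Delta w_i|$. Otherwise $j\in I_n\cup I_{n+1}$. By \eqref{eq:lower} we have $|\Delta w_i|<1$ for all $i\in I_{n-1}\cup I_n$, so (L3) applies to both blocks. It gives $i<j$ in the block of $j$ with $\Delta(w_jT)=\Delta w_i$. In either case $i<J$, and $s_i\ge L_ns_j$ by \eqref{eq:slopes}. Therefore \eqref{eq:lower} yields
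$$
s_j|\Delta(w_jT)|\le\frac{s_i|\Delta w_i|}{L_n}\le\frac{C_J}{L_n}|\Delta\pi|\le\frac{|\Delta\pi|}{nJ},
$$
which is \eqref{eq:key}.

Now apply \eqref{eq:upper} to the pair $Tx,Ty$, and use \eqref{eq:key}, \eqref{eq:tail} and $s_j\geq1$:
\begin{align*}
|\pi(Tx)-\pi(Ty)|&\le\sum_{j\le m}|e_j|\,|\Delta(w_jT)|+3\sum_{j\le J}s_j|\Delta(w_jT)|+2\sum_{j>J}\|h_j\|\\
&\le\Bigl(\frac{3+\sum_{j\le m}|e_j|}{n}+\frac1J\Bigr)|\pi(x)-\pi(y)|.
\end{align*}
The factor in parentheses tends to $0$. So $\pi\circ T\circ\pi^{-1}$ has derivative $0$ at $\pi(x)$. Since $\pi_0$ and $\eps$ were arbitrary, the density statement follows as well.
\end{proof}

\section{Proof of Theorem \ref{thm:real}}
\begin{proof}[Proof of Theorem \ref{thm:real}]
We use Whitney's extension method. Let $\pi$ be given by Theorem~\ref{thm:main}, and put $A=\pi(X)$ and $f=\pi\circ T\circ\pi^{-1}$. Take a locally finite smooth partition of unity $(\beta_i)$ on $\R^{2d+1}\setminus A$, with each $\beta_i$ supported in a ball $B(z_i,\dist(z_i,A)/2)$. Let $a_i$ be a point of $A$ nearest to $z_i$. Define $F=f$ on $A$, and $F=\sum_i\beta_if(a_i)$ off $A$. Then $F$ is $C^\infty$ off $A$.

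Let $a\in A$ and $\beta_i(z)\ne0$. Then $\dist(z_i,A)\le2|z-a|$, so $|z-a_i|\le3|z-a|$ and $|a_i-a|\le4|z-a|$. Consequently, for every $z$,
$$
|F(z)-F(a)|\le\sup\{|f(b)-f(a)|:b\in A,\ |b-a|\le4|z-a|\}.
$$
The right side is $o(|z-a|)$ as $z\to a$. Thus $F$ is differentiable at $a$ and $DF(a)=0$.
\end{proof}

\section{Proof of Theorem \ref{thm:rect}}
\begin{proof}[Proof of Theorem \ref{thm:rect}]
Choose pairwise disjoint $\rho_0$-balls $B(z_n,3\delta_n)$, with $\delta_n$ decreasing to $0$. Let $\chi_n\colon X\to[0,1]$ be $(1/\delta_n)$-Lipschitz, equal to $0$ on $B(z_n,\delta_n)$ and to $1$ off $B(z_n,2\delta_n)$. By minimality there is $N_n$ such that any $N_n$ consecutive points of an orbit include a point of $B(z_n,\delta_n)$. Put
$$
b_n=1+\sum_{l=1}^{N_n}\min\{\chi_n,\chi_nT,\dots,\chi_nT^{l-1}\}.
$$
The last summand vanishes identically. Hence $1\le b_n\le N_n$, the function $b_n$ is $(N_n/\delta_n)$-Lipschitz, and
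\begin{equation}\label{eq:b}
b_n(Tx)=b_n(x)-1\qquad\text{whenever }\chi_n(x)=1.
\end{equation}

Choose $r_n>0$ with
$$
r_nN_n\le\delta_n,\qquad2r_n\le\delta_{n+2},\qquad2r_{n+1}N_{n+1}\le r_n,
$$
and define, for $n\geq1$,
$$
\rho_n(x,y)=\min\{\rho_0(x,y),\ r_nb_n(x)+r_nb_n(y)\}.
$$
Since $r_nb_n$ is positive and $1$-Lipschitz, $\rho_n$ is a metric. So
$$
\rho=\rho_0+\eps\sum_{n\ge1}2^{-n}\rho_n
$$
is a metric with $\rho_0\le\rho\le(1+\eps)\rho_0$.

Fix $x$. Let $y\ne x$, put $r=\rho_0(x,y)$, and let $n$ be the least index with $2r_n<r$. If $y$ is close enough to $x$, then $n\ge2$ and $x\notin B(z_m,3\delta_m)$ for all $m\ge n$. Since $r\le2r_{n-1}\le\delta_{n+1}$, both $\chi_n$ and $\chi_{n+1}$ equal $1$ at $x$ and at $y$. We compare $\rho_m(Tx,Ty)$ with $\rho_m(x,y)$.
\begin{enumerate}[(i)]
\item If $m<n$, then $\rho_m(x,y)=r\ge\rho_m(Tx,Ty)$.
\item If $m=n$, then by \eqref{eq:b} neither entry of the minimum increases.
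\item If $m=n+1$, then the second entry is at most $r_n<r$. By \eqref{eq:b}, $\rho_{n+1}(Tx,Ty)\le\rho_{n+1}(x,y)-2r_{n+1}$.
\item If $m\ge n+2$, then $\rho_m(Tx,Ty)\le2r_mN_m\le r_{n+1}$.
\end{enumerate}
Adding these estimates, we obtain
$$
\rho(Tx,Ty)-\rho(x,y)\le\eps\,r_{n+1}\Bigl(-2^{-n}+\sum_{m\ge n+2}2^{-m}\Bigr)<0.
$$
Thus $T$ is l.r.s.\ for $\rho$.
\end{proof}

\end{document}
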